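\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ques}[dfn]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[ON IRREDUCIBLE PSEUDO-ANOSOV AUTOEQUIVALENCES]{ON IRREDUCIBLE PSEUDO-ANOSOV AUTOEQUIVALENCES OF CALABI--YAU AND HYPERK\"AHLER MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

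\begin{abstract}
Let $X$ be a strict Calabi--Yau manifold of dimension at least two or a projective hyperk\"ahler manifold. Let $\Phi$ be the composition of the twist along $\OO_X$ with the tensor product by an anti-ample line bundle. We prove that for any two nonzero objects $E$ and $F$, the object $E\oplus\Phi^n(F)$ split-generates $D^b(X)$ for all large $n$. Hence all nonzero powers of $\Phi$ are irreducible in the sense of Fan, Filip, Haiden, Katzarkov and Liu.

We also prove that $\Phi$ is pseudo-Anosov with respect to every Bridgeland stability condition, and that it satisfies an analogue of Thurston's asymptotic formula for intersection numbers. For quintic threefolds, $\Phi$ was known to be weak pseudo-Anosov.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Results}

A pseudo-Anosov map of a closed surface preserves no essential multicurve, and its iterates stretch all essential curves at the same rate. Thurston made the second property precise as follows.

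\begin{thm}[\cite{Thu}, {\cite[Expos\'e 12]{FLP}}]\label{Thurston}
Let $f$ be a pseudo-Anosov map with stretch factor $\lambda$, and let $\alpha,\beta$ be essential simple closed curves. The length of the isotopy class of $f^n(\alpha)$ has exponential growth rate $\lambda$ in any Riemannian metric. For suitably normalized invariant measured foliations $\mathcal F^s$ and $\mathcal F^u$, we have
\[ \lim_{n\to\infty} i(\alpha,f^n(\beta))/\lambda^n=i(\alpha,\mathcal F^u)\, i(\beta,\mathcal F^s)>0. \]
\end{thm}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} proposed to study autoequivalences of triangulated categories in analogy with mapping classes. Curves correspond to objects, and intersection numbers to dimensions of Ext groups. Lengths correspond to the masses $m_\sigma$ defined by a Bridgeland stability condition $\sigma$. Fan, Filip, Haiden, Katzarkov and Liu \cite{FFHKL} call an autoequivalence $\Phi$ \emph{pseudo-Anosov} if there is $\lambda>1$ such that
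\begin{equation}\label{pA}
\limsup_{n\to\infty}\frac1n\log m_\sigma(\Phi^n(E))=\log\lambda
\end{equation}
for every nonzero object $E$. They call it \emph{weak pseudo-Anosov} if \eqref{pA} holds for the objects whose class in the lattice of $\sigma$ is nonzero. In their section on open questions they also introduce \emph{irreducible} autoequivalences, which preserve no nonzero proper thick subcategory \cite[Definition 5.5]{FFHKL}. An irreducible autoequivalence of positive mass growth is pseudo-Anosov. We say that $\Phi$ is \emph{strongly irreducible} if $\Phi^k$ is irreducible for every $k\neq0$.

The corrected version of \cite{FFHKL} contains the following geometric example.

\begin{thm}[\cite{FFHKL}]\label{weak}
On a smooth quintic threefold $X$, the autoequivalence $T_{\OO_X}\circ(-\otimes\OO_X(-1))$ is weak pseudo-Anosov.
\end{thm}

This statement says nothing about objects of class zero. In even dimension there is a further difficulty, since the numerical action of the same functor can have spectral radius one \cite{Fan}, \cite{Ouc}. Thus \cite{FFHKL} leaves the following problems.

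\begin{ques}\label{question}
\begin{itemize}
\item[(1)] Is the autoequivalence of Theorem \ref{weak} pseudo-Anosov? What happens on other Calabi--Yau manifolds?
\item[(2)] Is it irreducible? More generally, is there an irreducible autoequivalence of positive entropy on a variety of dimension at least two?
\end{itemize}
\end{ques}

Pseudo-Anosov autoequivalences of Calabi--Yau categories attached to quivers are constructed in \cite{Kan} and \cite{BL}. For K3 surfaces of Picard number one, \cite{FL} and \cite{Wan} study a notion of pseudo-Anosov type which is defined by the numerical action. We know of no earlier example as in Question \ref{question} (2).

We answer both parts of Question \ref{question} affirmatively. Throughout the paper, $X$ is a connected smooth complex projective variety of dimension $d$ with $\omega_X\simeq\OO_X$, of one of the following two types.
\begin{itemize}
\item[(CY)] $d\geq2$ and $H^i(\OO_X)=0$ for $0<i<d$. We let $T$ be the spherical twist along $\OO_X$, and put $q(t):=1$.
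\item[(HK)] $d\geq4$ is even and $H^*(\OO_X)=\CC[h]/(h^{d/2+1})$ with $\deg h=2$. We let $T$ be the $\PP$-twist along $\OO_X$, and put $q(t):=1+e^{-t}$.
\end{itemize}
This includes all projective K3 surfaces and all projective hyperk\"ahler manifolds. We fix an arbitrary ample line bundle $L$ on $X$ and set
\[ \Phi:=T\circ(-\otimes L^{-1}). \]

\begin{thm}\label{mainA}
Let $E,F\in D^b(X)$ be nonzero. Then $E\oplus\Phi^n(F)$ is a split generator of $D^b(X)$ for all but finitely many $n\in\ZZ$. In particular, $\Phi$ is strongly irreducible.
\end{thm}

For $t\in\RR$, let $\lambda_t>1$ be the unique solution of
\begin{equation}\label{lambda}
\sum_{k\geq1}h^0(L^k)\,\lambda_t^{-k}=\frac{e^{(d-1)t}}{q(t)},
\end{equation}
and put $\lambda:=\lambda_0$. The next two theorems correspond to the two assertions of Theorem \ref{Thurston}.

\begin{thm}\label{mainB}
Let $\sigma$ be any stability condition on $D^b(X)$, and let $E\neq0$. There is $C>0$ such that
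\[ C^{-1}\lambda^{|n|}\leq m_\sigma(\Phi^n(E))\leq C\lambda^{|n|} \]
for all $n\in\ZZ$. In particular, $\Phi$ and $\Phi^{-1}$ are pseudo-Anosov with stretch factor $\lambda$.
\end{thm}

\begin{thm}\label{mainC}
For each $t\in\RR$ there are positive functions $c_t^-$ and $c_t^+$ on the nonzero objects of $D^b(X)$ such that
\[ \lim_{n\to\infty}\lambda_t^{-n}\sum_{i\in\ZZ}\dim\Hom(E,\Phi^n(F)[i])\,e^{-it}=c_t^-(E)\,c_t^+(F) \]
for all nonzero $E$ and $F$. In particular, the categorical entropy is $h_t(\Phi)=\log\lambda_t$.
\end{thm}

Theorem \ref{mainB} applies, for example, to the stability conditions constructed on K3 surfaces in \cite{Bri2} and on quintic threefolds in \cite{Li}. It does not require $\sigma$ to lie in a distinguished component.

The entropy of $\Phi$ has been studied through its action on line bundles. In the case (CY) with $d\geq3$ and $L$ very ample, the formula $h_t(\Phi)=\log\lambda_t$ is due to Fan \cite{Fan}. He noticed that the long exact sequences attached to the twist split for degree reasons, which gives a recursion. On K3 surfaces, Ouchi \cite[Section 4]{Ouc} bounded the entropy from below by showing that the top degree terms of these sequences do not cancel. Yoshida \cite{Yos} obtained a lower bound on hyperk\"ahler manifolds.

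We use the same sequences. In Section \ref{sec:growth}, a noetherian argument shows that for an \emph{arbitrary} object they split in all degrees after finitely many iterations. This extends Fan's recursion to all objects and gives Theorem \ref{mainC}. In Section \ref{sec:irr}, we use a skyscraper sheaf to construct a morphism from a backward iterate of $E$ to a forward iterate of $F$. Its cone has a nonzero direct summand built from $\OO_X$ alone, and this gives Theorem \ref{mainA}. In Section \ref{sec:mass}, we count such summands to prove Theorem \ref{mainB}.

\subsection{Notation and Convention}
All functors are derived. We write $\OO:=\OO_X$ and $E(k):=E\otimes L^k$, and $E^\vee$ is the derived dual of $E$. The cohomology sheaves of $E$ are $\HH^i(E)$, and their direct sum is $\HH(E)$. We put $\Hom^*(E,F):=\bigoplus_i\Hom(E,F[i])$ and $H^*(E):=\Hom^*(\OO,E)$. For a finite dimensional graded vector space $U$, we put $U\otimes E:=\bigoplus_iU^i\otimes E[-i]$. The thick subcategory generated by some objects is denoted by $\langle\cdots\rangle$. A trivial bundle may have rank zero. Stability conditions satisfy the support property with respect to some lattice of finite rank, as in \cite{FFHKL}. We fix a closed point $p\in X$ and an integer $l\geq1$ such that $L^l$ is very ample.

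\section{Preliminaries}
\subsection{Categorical entropy and mass}
An object $G$ is a \emph{split generator} if $\langle G\rangle=D^b(X)$. By \cite[Theorem 4]{Orl}, the object
\begin{equation}\label{orlov}
\bigoplus_{i=0}^d\OO(k+il)
\end{equation}
is a split generator for every $k\in\ZZ$. We put
\[ \delta'_t(E,F):=\sum_{i\in\ZZ}\dim\Hom(E,F[i])\,e^{-it}. \]
For fixed $E$, $F$ and $t$, the number $\delta'_t(E,F(k))$ is bounded by a polynomial in $|k|$. We only need the following description of categorical entropy.

\begin{thm}[\cite{DHKK}]\label{entropy}
For a split generator $G$ of $D^b(X)$, we have
\[ h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\delta'_t(G,\Phi^n(G)). \]
\end{thm}

Let $\sigma$ be a stability condition with central charge $Z$ \cite{Bri1}. The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $E$. The function $m=m_\sigma$ has the following properties.
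\begin{itemize}
\item[(M1)] $m(E[1])=m(E)$ and $m(E\oplus F)=m(E)+m(F)$.
\item[(M2)] $m(F)\leq m(E)+m(G)$ for every exact triangle $E\to F\to G$.
\item[(M3)] $\inf_{E\neq0}m(E)>0$.
\end{itemize}
Here (M1) is clear, (M2) is \cite[Proposition 3.3]{Ike}, and (M3) follows from the support property.

\subsection{Spherical twists and $\PP$-twists}
We describe the autoequivalence $T$, following \cite{ST} in the case (CY) and \cite{HT} in the case (HK); see also \cite[Chapter 8]{Huy}. Its Fourier--Mukai kernel is $K=\Cone(\mathcal G\to\OO_\Delta)$. In the case (CY), we have $\mathcal G=\OO_{X\times X}$ and the map is the restriction. In the case (HK), we have
\[ \mathcal G=\Cone(h\boxtimes\id-\id\boxtimes h:\OO_{X\times X}[-2]\to\OO_{X\times X}), \]
and the map extends the restriction. This extension is unique because $H^1(\OO)=0$.

For each object $A$ we get an exact triangle
\begin{equation}\label{twist}
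\Gamma(A)\xrightarrow{\ \ev\ }A\xrightarrow{\ \eta\ }T(A).
\end{equation}
In the case (CY), we have $\Gamma(A)=H^*(A)\otimes\OO$. In the case (HK), we have
\[ \Gamma(A)=\Cone\bigl(\bar h\otimes\id-\id\otimes h:H^*(A)\otimes\OO[-2]\to H^*(A)\otimes\OO\bigr), \]
where $\bar h$ is the action of $h$ on $H^*(A)$. In both cases the composition $H^*(A)\otimes\OO\to\Gamma(A)\to A$ is the evaluation map. Hence every morphism $\OO[i]\to A$ factors through $\ev$.

To treat the two cases together, we put $Q:=\OO$ in the case (CY) and $Q:=\Cone(h:\OO[-2]\to\OO)$ in the case (HK). Let $\iota:\OO\to Q$ be the natural map. In the case (HK), the nonzero cohomology sheaves of $Q$ are $\HH^0(Q)\simeq\HH^1(Q)\simeq\OO$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] The cohomology sheaves of $\Gamma(A)$ are trivial bundles.
\item[(2)] In the case (CY), and in the case (HK) if $\bar h=0$, there is an isomorphism $\Gamma(A)\simeq H^*(A)\otimes Q$ under which $\ev\circ(\id\otimes\iota)$ is the evaluation map.
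\item[(3)] We have $\langle Q\rangle=\langle\OO\rangle$ and $\Hom(Q,Q)=\CC$, and $Q^\vee$ is a shift of $Q$. If $H^i(Q)\neq0$, then $i=0$ or $i\geq2$.
\item[(4)] For $k\geq1$, we have $\delta'_t(\OO,Q(-k))=h^0(L^k)\,e^{-dt}q(t)$.
\item[(5)] We have $(T^{-1}(A))^\vee\simeq T(A^\vee)$.
\end{itemize}
\end{lem}
\begin{proof}
In the case (CY), the statements (1)--(3) are clear. Consider the case (HK). The map defining $\Gamma(A)$ acts on cohomology sheaves by constant matrices. So $\HH^i(\Gamma(A))$ is an extension of trivial bundles, and it is trivial since $H^1(\OO)=0$. This proves (1), and (2) follows from the definition of $\Gamma(A)$.

By the octahedral axiom, the cone of each positive power of $h$ lies in $\langle Q\rangle$. Since $h$ is nilpotent, we get $\OO\in\langle Q\rangle$. The triangle defining $Q$ shows that $Q^\vee\simeq Q[1]$ and $H^*(Q)=\CC\oplus\CC[-d-1]$. The exact sequence $H^1(Q)\to\Hom(Q,Q)\to H^0(Q)$ then gives $\Hom(Q,Q)=\CC$. This proves (3).

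By Kodaira vanishing and Serre duality, $H^*(\OO(-k))$ is concentrated in degree $d$ and has dimension $h^0(L^k)$. This gives (4) in both cases.

Finally, $K$ is isomorphic to its pullback by the involution exchanging the factors of $X\times X$. In the case (HK), this holds because the involution only changes the sign of $h\boxtimes\id-\id\boxtimes h$, and the map $\mathcal G\to\OO_\Delta$ is unique. Hence the adjoint $T^{-1}$ of $T$ has kernel $K^\vee[d]$. By Grothendieck duality, $K^\vee[d]$ is also the kernel of $A\mapsto T(A^\vee)^\vee$. This proves (5).
\end{proof}

\section{Computation of the growth of Ext groups}\label{sec:growth}
\subsection{Locally zero morphisms}
\begin{dfn}
A morphism in $D^b(X)$ is \emph{locally zero} if its restriction to every affine open subset is zero. We write $A\prec B$ if every locally zero morphism $A\to B[i]$, $i\in\ZZ$, is zero.
\end{dfn}

A morphism $A\to B$ is locally zero if and only if it lies in the kernel of $\Hom(A,B)\to H^0(X,\HH^0(A^\vee\otimes B))$. Locally zero morphisms form a two-sided ideal, which is stable under shifts, duality and tensor products by line bundles. So the conditions $A\prec B$, $A(k)\prec B(k)$ and $B^\vee\prec A^\vee$ are equivalent. The relation $\prec$ is preserved by shifts, finite direct sums and direct summands in each variable.

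Suppose that $\HH(A)$ is locally free. On an affine open subset, $A$ is then a direct sum of shifts of projective modules. Therefore a morphism $A\to B$ is locally zero if and only if it is zero on cohomology sheaves.

\begin{lem}\label{prec}
Let $A,B\in D^b(X)$.
\begin{itemize}
\item[(1)] We have $A\prec\OO_p$, and $A\prec B(k)$ for all $k\gg0$.
\item[(2)] If the cohomology sheaves of $A$ and $B$ are trivial bundles, then $A\prec B(k)$ for all $k\geq1$.
\item[(3)] Assume $A\prec B$. If $u:A\to A'$ is locally zero, then $\Hom^*(u,B)=0$ and $\Hom^*(B,u)=0$. If $v:B'\to B$ is locally zero, then $\Hom^*(A,v)=0$ and $\Hom^*(v,A)=0$.
\end{itemize}
\end{lem}
\begin{proof}
If the sheaf $\HH(A^\vee\otimes M)$ has no higher cohomology, the local-to-global spectral sequence gives
\begin{equation}\label{edge}
\Hom(A,M[i])\simeq H^0(X,\HH^i(A^\vee\otimes M)),
\end{equation}
and hence $A\prec M$. This applies to $M=\OO_p$, and to $M=B(k)$ for $k\gg0$ by Serre vanishing. In (2), the sheaf $\HH(A^\vee\otimes B)\simeq\HH(A)^\vee\otimes\HH(B)$ is trivial. So \eqref{edge} holds for $M=B(k)$ and $k\geq1$ by Kodaira vanishing.

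In (3), the images of $\Hom^*(u,B)$ and $\Hom^*(A,v)$ consist of locally zero elements of $\Hom^*(A,B)$, so they vanish. The other two maps are Serre dual to these.
\end{proof}

We define
\[ r(A):=\operatorname{rank}\bigl(\Hom^*(A,\OO)\to\Hom^*(A,\OO_p)\bigr), \]
using the surjection $\OO\to\OO_p$. By Serre duality and by dualizing, respectively, we have
\begin{equation}\label{rank}
\begin{split}
r(A)&=\operatorname{rank}\bigl(\Hom^*(\OO_p,A)\to H^*(A)\bigr),\\
r(B^\vee)&=\operatorname{rank}\bigl(H^*(B)\to H^*(B\otimes\OO_p)\bigr).
\end{split}
\end{equation}

\begin{lem}\label{triangle}
Let $M\xrightarrow{u}A\to A'$ be an exact triangle in which $u$ is locally zero.
\begin{itemize}
\item[(1)] If $M\prec B$, then $\delta'_t(B,A')=\delta'_t(B,A)+e^t\delta'_t(B,M)$.
\item[(2)] If $M\prec B$ and $A\prec B$, then $A'\prec B$.
\item[(3)] If $M\prec\OO$, then $r(A')\geq r(A)+r(M)$.
\end{itemize}
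\end{lem}
\begin{proof}
(1) This follows from $\Hom^*(B,u)=0$.

(2) Let $f:A'\to B[i]$ be locally zero. Its composition with $A\to A'$ vanishes since $A\prec B$. So $f=f'\circ\partial$, where $\partial:A'\to M[1]$ is the connecting morphism. On an affine open subset we have $u=0$, so $\partial$ is a split epimorphism there. Hence $f'$ is locally zero, and $f'=0$ since $M\prec B$.

(3) By Lemma \ref{prec}, the sequence
\[ 0\to\Hom^*(M[1],B)\to\Hom^*(A',B)\to\Hom^*(A,B)\to0 \]
is exact for $B=\OO$ and for $B=\OO_p$. In a morphism of short exact sequences of vector spaces, the rank of the middle map is at least the sum of the other two ranks.
\end{proof}

\subsection{Iterates of an arbitrary object}
For $E\in D^b(X)$ and $n\geq1$, we put
\[ A_n=A_n(E):=\Phi^{n-1}(E)(-1),\qquad \Gamma_n:=\Gamma(A_n),\qquad E_n:=A_n\otimes L^n. \]
Then $E_1=E$ and $\Phi^n(E)=T(A_n)=E_{n+1}(-n)$. The triangle \eqref{twist} gives
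\begin{equation}\label{tower}
\Gamma_n(n)\xrightarrow{\ \ev_n\ }E_n\to E_{n+1}.
\end{equation}
By Lemma \ref{basic} (5), we have $(\Phi^{-1}(B))^\vee\simeq T(B^\vee)(-1)$ for every $B$. By induction, the backward iterates are therefore described by
\begin{equation}\label{dual}
(\Phi^{-b}(E))^\vee\simeq A_{b+1}(E^\vee(1))\qquad(b\geq0).
\end{equation}

\begin{prop}\label{stable}
For every $E$ there is $n_0\geq1$ such that the following hold for all $n\geq n_0$.
\begin{itemize}
\item[(1)] The morphism $\ev_n$ is locally zero.
\item[(2)] We have $A_n\prec\OO(k)$ and $A_n\prec Q(k)$ for all $k\geq0$.
\item[(3)] We have $\Gamma_n\simeq H^*(A_n)\otimes Q$.
\end{itemize}
\end{prop}
\begin{proof}
(1) Let $I_n$ be the image of $\HH(E)\to\HH(E_n)$, and let $J_n\subset\HH(E_n)$ be the image of $\HH(\ev_n)$. We show by induction on $n$ that
\begin{equation}\label{nohom}
\Hom(\OO(k),\HH(E_n)/I_n)=0\quad\text{for all }k\geq n.
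\end{equation}
For $n=1$ the quotient is zero. Assume \eqref{nohom} for $n$. By Lemma \ref{basic} (1), the sheaf $J_n$ is a quotient of a direct sum of copies of $\OO(n)$. So $J_n\subset I_n$. The long exact sequence of \eqref{tower} now gives $I_{n+1}\simeq I_n/J_n$ and an exact sequence
\[ 0\to\HH(E_n)/I_n\to\HH(E_{n+1})/I_{n+1}\to\HH(\Gamma_n[1])(n). \]
The last term receives no nonzero map from $\OO(k)$ if $k\geq n+1$. This proves \eqref{nohom} for $n+1$.

Thus $J_n\subset I_n$ and $I_{n+1}\simeq I_n/J_n$ for all $n$. The kernels of the surjections $\HH(E)\to I_n$ form an ascending chain of subsheaves of a coherent sheaf. Hence there is $n_1$ such that $J_n=0$ for $n\geq n_1$. Since $\HH(\Gamma_n)$ is locally free, $\ev_n$ is locally zero for these $n$.

(2) Put $P:=\OO\oplus Q$. By Lemma \ref{prec} (1), there is $n_0\geq n_1$ such that $E_{n_1}\prec P(k)$ for all $k\geq n_0$. Let $k\geq n\geq n_0$. For $n_1\leq j<n$ we have $\Gamma_j(j)\prec P(k)$ by Lemma \ref{prec} (2). Applying Lemma \ref{triangle} (2) successively to the triangles \eqref{tower}, we get $E_n\prec P(k)$. This means $A_n\prec P(k-n)$.

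(3) In the case (HK), the morphism $h$ is locally zero and $A_n\prec\OO$. So $h$ acts trivially on $H^*(A_n)$ by Lemma \ref{prec} (3). Now apply Lemma \ref{basic} (2).
\end{proof}

Fix $t\in\RR$ and put $w_n:=\delta'_t(\OO,A_n)$. Let $n\geq n_0$, and let $B$ satisfy $Q(j)\prec B$ for $n_0\leq j<n$. Proposition \ref{stable} and Lemma \ref{triangle} (1) give
\begin{equation}\label{sum}
\delta'_t(B,E_n)=\delta'_t(B,E_{n_0})+\sum_{j=n_0}^{n-1}w_j\,e^t\,\delta'_t(B,Q(j)).
\end{equation}

\begin{lem}\label{renewal}
If $E\neq0$, the limit $c_t^+(E):=\lim_{n\to\infty}\lambda_t^{-n}w_n$ exists and is a positive real number.
\end{lem}
\begin{proof}
By Lemma \ref{prec} (2), we can take $B=\OO(n)$ in \eqref{sum}. By Lemma \ref{basic} (4), this gives
\[ w_n=b_n+\sum_{j=n_0}^{n-1}a_{n-j}w_j\qquad(n\geq n_0), \]
where $a_k:=h^0(L^k)e^{(1-d)t}q(t)$ and $b_n:=\delta'_t(\OO(n),E_{n_0})$. Put $a(z):=\sum_{k\geq1}a_kz^k$ and $b(z):=\sum_{n\geq n_0}b_nz^n$. Both series have nonnegative coefficients of polynomial growth, so they converge for $|z|<1$. We have
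\[ \sum_{n\geq n_0}w_nz^n=\frac{b(z)}{1-a(z)}. \]

On $[0,1)$, the function $a$ increases from $0$ to $\infty$. By \eqref{lambda}, it takes the value $1$ at $z_0:=\lambda_t^{-1}$. If $|z|\leq z_0$ and $a(z)=1$, then $z^k=z_0^k$ whenever $a_k>0$. This holds for all large $k$, so $z=z_0$. Moreover $a'(z_0)>0$. We also have $b(z_0)>0$, since $E_{n_0}\neq0$ and the objects \eqref{orlov} are split generators.

Therefore $z_0$ is a simple pole of $b/(1-a)$, and it is the only pole in some disc of radius greater than $z_0$. It follows that $\lambda_t^{-n}w_n$ converges to $b(z_0)/(z_0a'(z_0))>0$.
\end{proof}

\begin{lem}\label{rlarge}
If $E\neq0$, there is $c>0$ such that $r(A_n(E))\geq c\lambda^n$ for all $n\gg0$.
\end{lem}
\begin{proof}
Let $n\geq n_0+l$. For $n-l\leq j<n$, consider the triangle
\[ \Gamma_j(j-n)\to E_j(-n)\to E_{j+1}(-n). \]
Its first map is locally zero, and $\Gamma_j(j-n)\prec\OO$. Since $E_n(-n)=A_n$, Lemma \ref{triangle} (3) gives $r(A_n)\geq r(\Gamma_{n-l}(-l))$. By \eqref{edge}, the right hand side is the rank of the evaluation at $p$ on the global sections of $\HH(\Gamma_{n-l}^\vee)\otimes L^l$. This bundle is globally generated, and its rank is at least $\dim H^*(A_{n-l})$ by Proposition \ref{stable} (3). We conclude by Lemma \ref{renewal} with $t=0$.
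\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
By \eqref{dual} and Proposition \ref{stable}, there is $b\geq0$, depending only on $E$, such that $B:=\Phi^{-b}(E)$ satisfies $B^\vee\prec Q(k)$ for all $k\geq0$. Since $Q^\vee$ is a shift of $Q$, we have $Q(-k)\prec B$ for all $k\geq0$.

We use the notation $F_n$, $n_0$ and $w_n$ for the object $F$. Applying \eqref{sum} to $B(n)$ and $F_{n+1}$, we get
\[ \delta'_t(B,\Phi^n(F))=\delta'_t(B(n),F_{n_0})+\sum_{k=0}^{n-n_0}w_{n-k}\,e^t\,\delta'_t(B,Q(-k)). \]
The first term grows at most polynomially in $n$, and $\delta'_t(B,Q(-k))$ grows at most polynomially in $k$. By Lemma \ref{renewal} and dominated convergence,
\[ \lim_{n\to\infty}\lambda_t^{-n}\delta'_t(B,\Phi^n(F))=\nu\, c_t^+(F),\qquad \nu:=\sum_{k\geq0}\lambda_t^{-k}e^t\,\delta'_t(B,Q(-k))<\infty. \]
The objects $Q(-k)$, $k\geq0$, split-generate $D^b(X)$ and $B\neq0$, so $\nu>0$. Since $\delta'_t(E,\Phi^n(F))=\delta'_t(B,\Phi^{n-b}(F))$, the formula holds with $c_t^-(E):=\lambda_t^{-b}\nu$. The last assertion follows from Theorem \ref{entropy}.
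\end{proof}

\section{Strong irreducibility}\label{sec:irr}
The following proposition produces copies of $Q$ as direct summands of a cone.

\begin{prop}\label{split}
Let $A$ and $B$ be objects with $A\prec\OO$, $A\prec Q$ and $B^\vee\prec\OO$. Let $U\subset H^*(B)$ be a graded subspace which injects into $H^*(B\otimes\OO_p)$. Let $V\subset\Hom^*(\OO_p,A)$ be a graded subspace which injects into $H^*(A)$. Assume that $\dim U^i\leq\dim V^i$ for all $i$. Then there is an exact triangle
\[ C\to B\to T(A) \]
such that $U\otimes Q$ is a direct summand of $C$.
\end{prop}
\begin{proof}
Put $W:=H^*(A)$. As in the proof of Proposition \ref{stable} (3), the condition $A\prec\OO$ allows us to apply Lemma \ref{basic} (2). So \eqref{twist} becomes
\[ W\otimes Q\xrightarrow{\ \ev\ }A\xrightarrow{\ \eta\ }T(A). \]

\emph{Step 1. We construct a morphism $g:B\to A$.}
Let $\beta_0:U\otimes\OO\to B$ be the evaluation map. Choose a graded retraction of the injection $U\to H^*(B\otimes\OO_p)$. By adjunction for the inclusion of $p$, it defines a morphism $\pi:B\to U\otimes\OO_p$ such that $\pi\beta_0$ is the natural map $U\otimes\OO\to U\otimes\OO_p$. Choose a graded injection $U\to V$, and let $g$ be the composition
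\[ B\xrightarrow{\ \pi\ }U\otimes\OO_p\to V\otimes\OO_p\to A. \]
The morphism $g\beta_0:U\otimes\OO\to A$ corresponds to the graded linear map $\varphi:U\to V\to W$, which is injective. In other words,
\begin{equation}\label{gbeta}
g\beta_0=\ev\circ(\varphi\otimes\iota).
\end{equation}

\emph{Step 2. We find $\beta:U\otimes Q\to B$ with $\beta\circ(\id\otimes\iota)=\beta_0$ and $\eta g\beta=0$.}
In the case (CY), we take $\beta=\beta_0$ and use \eqref{gbeta}. Consider the case (HK). The morphism $\beta_0\circ(\id\otimes h)$ is locally zero, and it vanishes since $\OO\prec B$. So $\beta_0$ extends to some $\beta:U\otimes Q\to B$. By \eqref{gbeta}, the difference $g\beta-\ev\circ(\varphi\otimes\id_Q)$ vanishes on $U\otimes\OO$. Hence it factors through a morphism $U\otimes\OO[-1]\to A$, and every such morphism factors through $\ev$. Thus $g\beta$ factors through $\ev$, and $\eta g\beta=0$.

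\emph{Step 3. We split off $U\otimes Q$.}
Define $C$ by the exact triangle
\[ C\xrightarrow{\ \gamma\ }B\xrightarrow{\ \eta g\ }T(A). \]
By Step 2, we can write $\beta=\gamma\widetilde\beta$ with $\widetilde\beta:U\otimes Q\to C$. Since $\eta g\gamma=0$, we can write $g\gamma=\ev\circ\psi$ with $\psi:C\to W\otimes Q$. Put
\[ \theta:=\psi\widetilde\beta:U\otimes Q\to W\otimes Q, \]
so that $\ev\circ\theta=g\beta$. It is enough to show that $\theta$ is a split monomorphism, because then so is $\widetilde\beta$.

Since $\Hom(Q,Q)=\CC$, we can write $\theta=\theta_0\otimes\id_Q+\theta'$. Here $\theta_0:U\to W$ is a graded linear map, and the components of $\theta'$ are morphisms $Q[i]\to Q[j]$ with $i\neq j$. Composing $\ev\circ\theta=g\beta$ with $\id\otimes\iota$, we get
\[ g\beta_0=\ev\circ(\theta_0\otimes\iota)+\ev\circ\theta'\circ(\id\otimes\iota). \]
The components of the last term are sums of compositions $\OO[i]\xrightarrow{v}Q[j]\to A$ with $i\neq j$. If $v\neq0$, then $j-i\geq2$ by Lemma \ref{basic} (3). In this case $\HH^{j-i}(Q)=0$, so $v$ is locally zero. Since $A\prec Q$, these compositions vanish by Lemma \ref{prec} (3). Comparing with \eqref{gbeta}, we obtain $\theta_0=\varphi$.

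Let $\varphi'$ be a graded left inverse of $\varphi$. Then $(\varphi'\otimes\id)\theta=\id+(\varphi'\otimes\id)\theta'$. The components of the second summand are morphisms between non-isomorphic indecomposable objects of the Krull--Schmidt category $D^b(X)$. So it lies in the radical of the algebra $\Hom(U\otimes Q,U\otimes Q)$, and $(\varphi'\otimes\id)\theta$ is invertible.
\end{proof}

\begin{lem}\label{orbit}
The object $\bigoplus_{j=0}^{ld}\Phi^j(\OO)$ is a split generator of $D^b(X)$.
\end{lem}
\begin{proof}
The triangles \eqref{tower} for $E=\OO$ give a morphism $\OO(-j)\to\Phi^j(\OO)$ whose cone lies in $\langle\OO,\OO(-1),\dots,\OO(1-j)\rangle$. By induction on $j$, we get $\OO(-j)\in\langle\OO,\Phi(\OO),\dots,\Phi^j(\OO)\rangle$. Now use \eqref{orlov} with $k=-ld$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
We apply Proposition \ref{stable} and Lemma \ref{rlarge} to $F$ and to $E^\vee(1)$. By \eqref{dual}, there is $N\geq1$ such that for all $a,b\geq N$, the objects $A:=A_a(F)$ and $B:=\Phi^{-b}(E)$ satisfy
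\[ A\prec\OO,\qquad A\prec Q,\qquad B^\vee\prec\OO,\qquad r(A)>0,\qquad r(B^\vee)>0. \]
By \eqref{rank}, there are one-dimensional graded subspaces $U$ and $V$ with the injectivity properties required in Proposition \ref{split}. After shifting $B$, they have the same degree. Since $T(A)=\Phi^a(F)$, Proposition \ref{split} gives $Q\in\langle\Phi^{-b}(E),\Phi^a(F)\rangle$. This subcategory then contains $\OO$ by Lemma \ref{basic} (3). Applying $\Phi^b$, we obtain
\[ \Phi^b(\OO)\in\langle E,\Phi^n(F)\rangle\qquad\text{for }N\leq b\leq n-N. \]
If $n\geq2N+ld$, then $\langle E,\Phi^n(F)\rangle$ contains the image under $\Phi^N$ of the split generator of Lemma \ref{orbit}. So it is equal to $D^b(X)$.

For negative exponents, we use $\langle E,\Phi^{-n}(F)\rangle=\Phi^{-n}\langle F,\Phi^n(E)\rangle$ and exchange $E$ and $F$.

Finally, let $\TT$ be a thick subcategory with $\Phi^k(\TT)\subset\TT$ for some $k\neq0$. If $\TT$ contains a nonzero object $E$, then it contains $E\oplus\Phi^{kn}(E)$ for all $n\geq0$. Hence $\TT=D^b(X)$.
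\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] The exceptional set of exponents in Theorem \ref{mainA} has to depend on the objects, as one sees from $E=\OO_p$ and $F=\Phi^{-n}(\OO_p)$.
\item[(2)] One cannot replace $L^{-1}$ by $L$. On a smooth hypersurface of degree $d+2$ in $\PP^{d+1}$, the $(d+2)$-nd power of $T\circ(-\otimes\OO_X(1))$ is the shift $[2]$ \textup{(}see \cite[Section 4]{Fan}\textup{)}. This power preserves every thick subcategory.
\end{itemize}
\end{rem}

\section{Mass growth with respect to arbitrary stability conditions}\label{sec:mass}
In this section, we prove Theorem \ref{mainB}. The only properties of the mass that we use are (M1)--(M3).

\begin{thm}\label{mass}
Let $m$ be a real-valued function on the isomorphism classes of objects of $D^b(X)$ satisfying \textup{(M1)--(M3)}, and let $E\neq0$. There are $c_1,c_2>0$ such that
\[ c_1\lambda^n\leq m(\Phi^n(E))\leq c_2\lambda^n\qquad\text{for all }n\geq0. \]
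\end{thm}
\begin{proof}
Let $G$ be a split generator. Then $G^\vee\boxtimes G$ is a split generator of $D^b(X\times X)$ by \cite[Lemma 3.4.1]{BV}. So $\OO_\Delta$ is a direct summand of an iterated extension of finitely many, say $\kappa$, shifts of $G^\vee\boxtimes G$. Applying the corresponding Fourier--Mukai functors, we see that any object $M$ is a direct summand of an iterated extension of $\kappa$ shifts of $\Hom^*(G,M)\otimes G$. Hence
\[ m(M)\leq\kappa\, m(G)\,\delta'_0(G,M). \]
The upper bound now follows from Theorem \ref{mainC}.

We turn to the lower bound. It is enough to prove it for $n\gg0$. Put $\varepsilon:=\inf_{M\neq0}m(M)$. If the cohomology sheaves of an object $A$ lie in degrees $[i,j]$, then those of $T(A)$ lie in degrees $[i-1,j+d]$ by \eqref{twist}. So for any fixed $M$, the graded spaces $\Hom^*(A_n(M),\OO)$ and $\Hom^*(\OO_p,A_n(M))$ are nonzero in only $O(n)$ degrees.

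Put $B_b:=\Phi^{-b}(\OO)$. By \eqref{dual} and Lemma \ref{rlarge}, the number $r(B_b^\vee)$ grows exponentially in $b$, while $H^*(B_b)$ is nonzero in only $O(b)$ degrees. Hence we can fix $b$ with $B_b^\vee\prec\OO$, together with a subspace $U_0\subset H^*(B_b)$ concentrated in a single degree, such that $U_0$ injects into $H^*(B_b\otimes\OO_p)$ and $u:=\dim U_0$ satisfies
\begin{equation}\label{u}
u\varepsilon\geq2m(\OO).
\end{equation}

For $n\gg0$, the object $A:=A_{n-b}(E)$ satisfies $A\prec\OO$ and $A\prec Q$. Choose a graded subspace $V\subset\Hom^*(\OO_p,A)$ of dimension $r(A)$ which injects into $H^*(A)$. By Lemma \ref{rlarge}, there is $c>0$ independent of $n$ such that
\[ s:=\sum_i\left\lfloor\frac{\dim V^i}{u}\right\rfloor\geq\frac{r(A)}{u}-O(n)\geq c\lambda^n\qquad(n\gg0). \]
Let $B$ be a direct sum of $s$ shifts of $B_b$, and let $U\subset H^*(B)$ be the corresponding direct sum of shifts of $U_0$. By the definition of $s$, we can choose the shifts so that $\dim U^i\leq\dim V^i$ for all $i$.

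Let $C\to B\to T(A)$ be the triangle given by Proposition \ref{split}. Applying $\Phi^b$, we get an exact triangle
\[ \Phi^b(C)\to\Phi^b(B)\to\Phi^n(E). \]
The object $\Phi^b(B)$ is a direct sum of $s$ shifts of $\OO$. The object $\Phi^b(C)$ has the direct summand $U\otimes\Phi^b(Q)$, which is a direct sum of $su$ nonzero objects. By (M1)--(M3),
\[ su\varepsilon\leq m(\Phi^b(C))\leq s\,m(\OO)+m(\Phi^n(E)). \]
Together with \eqref{u}, this gives $m(\Phi^n(E))\geq s\,m(\OO)\geq c\,m(\OO)\lambda^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
For $n\geq0$, we apply Theorem \ref{mass} to $m_\sigma$. The function $m'(M):=m_\sigma(M^\vee(1))$ also satisfies (M1)--(M3). By \eqref{dual}, we have $m_\sigma(\Phi^{-n}(E))=m'(\Phi^n(E^\vee(1)))$ for $n\geq0$. So Theorem \ref{mass} for $m'$ gives the estimate for negative exponents.
\end{proof}

Theorems \ref{mainB} and \ref{mainC} together give the following.

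\begin{cor}
For every stability condition $\sigma$ on $D^b(X)$ and every nonzero object $E$, we have
\[ \lim_{n\to\infty}\frac1n\log m_\sigma(\Phi^n(E))=h_0(\Phi)>0. \]
\end{cor}

\begin{ex}
Let $X\subset\PP^{d+1}$ be a smooth hypersurface of degree $d+2$, and let $L=\OO_X(1)$. For $t=0$, the equation \eqref{lambda} becomes $\lambda^{d+2}-1=2(\lambda-1)^{d+2}$. For a quintic threefold, the stretch factor is the root $\lambda\approx7.72$ of
\[ x^4-9x^3+11x^2-9x+1. \]
For a quartic K3 surface, it is the root $\lambda\approx6.28$ of
\[ x^3-7x^2+5x-3. \]
In the second case, the action of $\Phi$ on the algebraic Mukai lattice has spectral radius one \cite[Section 4]{Ouc}. Nevertheless, $\Phi$ is pseudo-Anosov and strongly irreducible.
\end{ex}

\begin{thebibliography}{FFHKL}

\bibitem[BL]{BL} H.~Bae and S.~Lee, \emph{Pseudo-Anosov autoequivalences arising from symplectic topology and their hyperbolic actions on stability conditions}, arXiv:2311.07339.

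\bibitem[BV]{BV} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Bri1]{Bri1} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Bri2]{Bri2} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014), 133--170.

\bibitem[Fan]{Fan} Y.-W.~Fan, \emph{Entropy of an autoequivalence on Calabi--Yau manifolds}, Math. Res. Lett. \textbf{25} (2018), 509--519.

\bibitem[FFHKL]{FFHKL} Y.-W.~Fan, S.~Filip, F.~Haiden, L.~Katzarkov and Y.~Liu, \emph{On pseudo-Anosov autoequivalences}, Adv. Math. \textbf{384} (2021), 107732. We refer to the corrected version, arXiv:1910.12350.

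\bibitem[FL]{FL} Y.-W.~Fan and K.-W.~Lai, \emph{Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HT]{HT} D.~Huybrechts and R.~Thomas, \emph{$\PP$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

\bibitem[Ike]{Ike} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021), 136--157.

\bibitem[Kan]{Kan} S.~Kano, \emph{Categorical dynamical systems arising from sign-stable mutation loops}, arXiv:2105.08332.

\bibitem[Li]{Li} C.~Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. \textbf{218} (2019), 301--340.

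\bibitem[Orl]{Orl} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), 153--159.

\bibitem[Ouc]{Ouc} G.~Ouchi, \emph{On entropy of spherical twists}, with an appendix by A.~Bayer, Proc. Amer. Math. Soc. \textbf{148} (2020), 1003--1014.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Thu]{Thu} W.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Wan]{Wan} Z.~Wang, \emph{Categorical Nielsen--Thurston classification on K3 surfaces of Picard rank one}, arXiv:2612.20099.

\bibitem[Yos]{Yos} T.~Yoshida, \emph{Categorical entropies of Hilbert schemes of points on surfaces and hyperk\"ahler manifolds}, arXiv:2601.13526.

\end{thebibliography}
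\end{document}
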